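\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\rem}{\smallskip\noindent\textit{Remark: }}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OC}{\mathcal O}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\title[Torsion and congruences by Euler characteristics]{Torsion and automorphic congruences for simple unitary Shimura varieties, by Euler characteristics}
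\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Boyer on Kottwitz--Harris--Taylor Shimura varieties. The first says that an automorphic representation with a long Speh component forces torsion in the cohomology at deep level. The second attaches to each torsion class infinitely many weakly congruent automorphic representations. Both come from the multiplicativity of an Euler characteristic in covers of $l$-power degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $l$ and a CM field $F=EF^+$, and consider the Kottwitz--Harris--Taylor Shimura varieties $X_I$ of a unitary similitude group $G/\Q$. They are smooth and projective over $F$, of dimension $n=d-1\geq1$. We write
\begin{itemize}
\item $\Spl$ for the set of split places prime to $l$ at which $G$ has a factor $GL_d$;
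\item $\Spl(I)$ for those not dividing the level $I$, and $\T_I$ for their spherical Hecke algebra;
\item $V$ for a stable lattice in an irreducible algebraic representation $\xi$ of $G$, and $H^a(X_I,V)$ for the geometric \'etale cohomology of the associated local system.
\end{itemize}

In \cite{B1}, Boyer finds constraints on the Satake parameters of the torsion of these groups and records examples in degrees $1$ and $2$. The sequel \cite{B2} has two main results. The first constructs torsion from a Speh representation. Its proof uses integral filtrations of the nearby cycles and the freeness of Lubin--Tate cohomology. We obtain it in \S\ref{sec-torsion} from a count of dimensions.

\begin{theoA}
Let $v\in\Spl$. Suppose given
\begin{itemize}
\item an integral cuspidal representation $\pi_v$ of $GL_g(F_v)$ whose reduction $\varrho$ modulo $l$ is supercuspidal, with $s=\lfloor d/g\rfloor\geq3$;
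\item a $\xi$-cohomological automorphic representation $\Pi$ with $\Pi^I\neq0$ and $\Pi_v\simeq\Speh_s(\pi_v)\times\pi'$ for some $\pi'$.
\end{itemize}
Suppose that $I$ is deep in one of the following senses:
\begin{itemize}
\item[(a)] $I_l$ is a pro-$l$ group;
\item[(b)] $I$ has Iwahori level at some $x\in\Spl$ with $q_x\equiv1\bmod l$.
\end{itemize}
Then $H^{d-s+1}(X_I,V)$ or $H^{d-s+2}(X_I,V)$ has nonzero torsion. This remains true after localising at the maximal ideal of $\Pi$ and passing to the $\varrho$-part defined in \S\ref{sub-A}.
\end{theoA}

Every sufficiently small level satisfies (a). Theorem A therefore contains \cite[Th\'eor\`eme 2.4.1]{B2}, which is stated for deep enough levels, with the same degrees and the same summand. Two hypotheses made there are not needed: that $s\geq4$, and that the Zelevinsky line of $\varrho$ has two elements. A condition of depth is indispensable. The informal version in the introduction of \cite{B2} asks only that $\Pi^I\neq0$, and \S\ref{sub-level} shows that this is not enough.

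The second result goes from torsion to congruences.

\begin{theoB}
Let $\m$ be a maximal ideal of $\T_I$ such that $H^*(X_I,V)_\m$ has nonzero torsion. Let $i\geq0$ be the largest integer such that
$$H^{n-i}(X_I,V)_\m\oplus H^{n+1+i}(X_I,V)_\m$$
has nonzero torsion. For every $w\in\Spl(I)$ there is a tempered $\xi$-cohomological automorphic representation $\Pi(w)$ such that
\begin{itemize}
\item $\Pi(w)$ has level $I$ away from $w$ and $l$, and its Satake parameters at each place of $\Spl(I)\setminus\{w\}$ reduce to those of $\m$;
\item $\Pi(w)_w\simeq\St_{i+2}(\chi_0)\times\chi_1\times\dots\times\chi_{d-i-2}$ for unramified characters $\chi_j$.
\end{itemize}
\end{theoB}

The $\Pi(w)$ are thus weakly congruent and pairwise non-isomorphic, which is the second theorem of the introduction of \cite{B2}. As in that statement, nothing is asserted about the level at $l$.

The corollary of \cite[\S3.2]{B2}, republished as \cite[Corollary 2.9]{B3}, also gives the size of the Steinberg block, but defines $i\geq0$ by means of $H^{n-i}$ alone. The argument there disposes of the upper degrees by duality. Since duality replaces $(\xi,\m)$ by the dual pair, that argument applies when the two definitions agree, and Theorem B covers this case. The supplement \S\ref{sub-extra} proves the one-sided statement when they disagree as well, with one exception that we leave open. If the lowest torsion is in degree $n$ and there is also torsion in degree $n+2$, we obtain a block of size $3$ but not one of size $2$.

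The proofs of Theorems A and B use no nearby cycles, no completed cohomology, and none of the degree-by-degree computations on Newton strata on which \cite{B2} rests. Several of their ingredients have a history.
\begin{itemize}
\item Using the affineness of the strata to locate torsion is Boyer's idea \cite{B1,B2}.
\item The closed strata are studied through the alternating sum formula of Harris and Taylor, as in Taylor--Yoshida \cite{TY}.
\item D\'evissage in pro-$l$ covers and change of weight modulo $l^N$ are standard; see \cite{BLLS} and \cite{AS}.
\item Torsion at small level at $l$, and congruences with tempered representations, were obtained through completed cohomology in \cite[\S3]{B3} and \cite{B4}. The paper \cite{B5} constructs torsion with a controlled level at $l$, again by nearby cycles.
\end{itemize}
The simplifications come from the truncation in Lemma \ref{lem-trunc} and from the map $\theta$ of \S\ref{sub-B}.

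\section{Recollections}

\subsection{Representations}

Fix an isomorphism $\Ql\simeq\mathbb C$. For a finite place $x$ of $F$, let $\OC_x$, $q_x$, $W_x$ and $\Iw_x$ denote the ring of integers, the residue cardinality, the Weil group and the standard Iwahori subgroup. We write $\times$ for normalised induction, $\rec$ for the local Langlands correspondence and $\St_t(\chi)$ for a twisted Steinberg representation. The representation $\Speh_s(\tau)$ has parameter $\bigoplus_{j=0}^{s-1}\rec(\tau)|\cdot|^{j+(1-s)/2}$. Temperedness and square-integrability are understood up to a twist.

Products of square-integrable representations form a basis of the Grothendieck group of $GL_h(F_x)$. Let $\epsilon(\alpha)$ be the sum, over unramified $\chi$, of the coefficients of $\St_h(\chi)$ in $\alpha$. The function $\epsilon$ kills proper parabolic inductions. For irreducible $\alpha$, it equals $\pm1$ if $\alpha$ has the cuspidal support of such a $\St_h(\chi)$, and $0$ otherwise \cite{Z}. For an irreducible representation $\pi$ of $GL_d(F_x)$, put
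$$c_h(\pi)=(-1)^{h-1}\sum_{\alpha\otimes\beta}\epsilon(\alpha)\dim\beta^{GL_{d-h}(\OC_x)},\qquad c_{\geq r}(\pi)=\sum_{h=r}^dc_h(\pi).$$
Here $\alpha\otimes\beta$ runs, with multiplicity, over the constituents of the normalised Jacquet module of $\pi$ for the lower parabolic subgroup with Levi factor $GL_h\times GL_{d-h}$.

\begin{lemm}\label{lem-local}
The number $c_{\geq r}(\pi)$ is bounded in terms of $d$, and vanishes unless $\pi^{\Iw_x}\neq0$. If $r\geq2$, $\pi$ is tempered and $c_{\geq r}(\pi)\neq0$, then $\pi\simeq\St_r(\chi_0)\times\chi_1\times\dots\times\chi_{d-r}$ with all $\chi_j$ unramified.
\end{lemm}

\begin{proof}
A nonzero term forces the cuspidal support of $\pi$ to consist of unramified characters. Then $\pi^{\Iw_x}\neq0$, and the Jacquet modules of $\pi$ have length at most $d!$. This gives the first sentence.

If $\pi$ is also tempered, it is a product of unramified twists of $\St_{t_1},\dots,\St_{t_u}$. By the geometric lemma, its Jacquet module is, up to unramified twists of the factors,
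$$\sum_{h_1+\dots+h_u=h}\bigl(\St_{h_1}\times\dots\times\St_{h_u}\bigr)\otimes\bigl(\St_{t_1-h_1}\times\dots\times\St_{t_u-h_u}\bigr).$$
A term contributes $(-1)^{h-1}$ to $c_h$ if exactly one $h_j$ is nonzero and every $t_j-h_j$ is at most $1$. Otherwise it contributes $0$. For $h\geq2$, a contribution thus requires exactly one block of size $t\geq2$, with $h\in\{t-1,t\}$. The two possible contributions have opposite signs. Hence $c_{\geq r}(\pi)\neq0$ forces $t=r$.
\end{proof}

\subsection{Geometry of the Shimura varieties}\label{sub-geo}

Let $G$ be a group as in \cite[\S I.7]{HT}. It is defined by a division algebra $B$ of degree $d$ over $F$, and has signature $(1,d-1)$ at one real place of $F^+$ and $(0,d)$ at the others. For each prime $p\neq l$ split in $E$, choose either place $u$ of $E$ above $p$, so that
$$G(\Q_p)=\Q_p^\times\times\prod_{x\mid u}(B_x^{op})^\times.$$
The set $\Spl$ consists of the places $x\mid u$ at which $B$ is split. Levels $I=\prod_pI_p$ are sufficiently small in the sense of \cite[\S III.1]{HT}. A place $x\in\Spl$ lies in $\Spl(I)$ if $I\supset\Z_p^\times\times GL_d(\OC_x)$.

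We work over a large finite extension $K$ of $\Q_l$, with integers $\Lambda$, uniformiser $\lambda$ and residue field $\kappa$. We enlarge it so that the finitely many maximal ideals under consideration have residue field $\kappa$. Statements over $\overline\Z_l$ follow by extension of scalars.

A \emph{coefficient module} is a finitely generated $\Lambda$-module $W$ with a continuous action of $I$ that is trivial on $\Z_p^\times\times GL_d(\OC_x)$ for all $x\in\Spl(I)$. An example is $V$, on which $I$ acts through $I_l$. The groups $H^a(X_I,W)$ are $\T_I$-modules, finitely generated over $\Lambda$. If $J\subset I$ is open and $\Spl(J)=\Spl(I)$, then
$$H^a(X_J,W)=H^a(X_I,\Ind_J^IW).$$

Let $w\in\Spl(I)$, and let $\T^w\subset\T_I$ be the Hecke algebra of the other places. The variety $X_I$ has good reduction at $w$. Its geometric special fibre has closed Newton strata
$$X_I^{\geq1}\supset X_I^{\geq2}\supset\dots\supset X_I^{\geq d},$$
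where $X_I^{\geq h}$ is smooth and projective of pure dimension $d-h$ \cite[\S III.4]{HT}. Ito's Hasse invariants (\cite{Ito}; see \cite[\S1]{B1}) show that $X_I^{\geq h+1}$ is an ample divisor in $X_I^{\geq h}$. Its complement $X_I^{=h}$ is therefore affine. On the strata we only use modules $W$ on which $I$ acts through $I_l$. The algebra $\T^w$ acts on the cohomology of every stratum, and $H^a(X_I^{\geq1},W)=H^a(X_I,W)$ by smooth and proper base change.

For $2\leq r\leq d$, write
$$Y=X_I^{\geq r-1},\qquad Z=X_I^{\geq r},\qquad U=Y\setminus Z,\qquad k=\dim Z=d-r.$$
Omitting Tate twists, there are $\T^w$-equivariant exact sequences
\begin{gather}
H^a_c(U,W)\to H^a(Y,W)\to H^a(Z,W)\xrightarrow{\partial}H^{a+1}_c(U,W),\label{eq-res}\\
H^{a+1}(U,W)\xrightarrow{\delta}H^a(Z,W)\to H^{a+2}(Y,W)\to H^{a+2}(U,W).\label{eq-gys}
\end{gather}
By Artin vanishing and its dual, $H^a(U,W)=0$ for $a>k+1$ and $H^a_c(U,W)=0$ for $a<k+1$. So $H^{k+1}(U,-)$ is right exact and $H^{k+1}_c(U,-)$ is left exact. In particular $H^{k+1}_c(U,W)$ is torsion-free when $W$ is. Induction on $h$ now gives the weak Lefschetz theorem in the following form.

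\begin{lemm}\label{lem-lef}
The restriction $H^a(X_I,W)\to H^a(X_I^{\geq h},W)$ is bijective for $a<d-h$. For $a=d-h$ it is injective, and it is bijective on torsion if $W$ is torsion-free. The Gysin map $H^a(X_I^{\geq h},W)\to H^{a+2(h-1)}(X_I,W)$ is bijective for $a>d-h$.
\end{lemm}

\subsection{Cohomology in characteristic zero}

Matsushima's formula reads
$$H^a(X_I,V)\otimes\Ql=\bigoplus_\Pi(\Pi^\infty)^I\otimes R^a(\Pi).$$
The sum is over the finite parts of the $\xi$-cohomological automorphic representations, and $R^a(\Pi)$ is a representation of $\mathrm{Gal}(\overline F/F)$. Put $e(\Pi)=\sum_a(-1)^a\dim R^a(\Pi)$. We use three classical results.

\begin{theo}[Kottwitz, Clozel, Harris--Taylor]\label{th-gal}
To each $\Pi$ are attached a divisor $s=s(\Pi)$ of $d$ and a semisimple Galois representation $\sigma_\Pi$ of dimension $d/s$, with the following properties. Put $\rho_\Pi=\bigoplus_{j=0}^{s-1}\sigma_\Pi(-j)$.
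\begin{itemize}
\item[(i)] One has $\rho_\Pi^c\simeq\rho_\Pi^\vee(1-d)$. For $x\in\Spl$, one has $\Pi_x\simeq\Speh_s(\tau_x)$ with $\tau_x$ tempered, and $\rho_\Pi|_{W_x}$ has the same semisimplification as $\rec(\Pi_x^\vee|\det|^{(1-d)/2})$.
\item[(ii)] $R^a(\Pi)$ vanishes unless $a=d-s+2j$ with $0\leq j<s$. In that case its semisimplification is $(\sigma_\Pi(-j)\otimes\psi)^{\oplus m}$, where $m\geq1$ and the character $\psi$ do not depend on $j$. The character $\psi$ is unramified at a place $x\in\Spl$ above $p$ if $\Z_p^\times$ acts trivially on $\Pi$.
\end{itemize}
\end{theo}

Part (i) combines base change \cite[\S\S VI.1--2]{HT}, the M\oe glin--Waldspurger classification and \cite[Theorem C]{HT}. Part (ii) is Kottwitz's formula \cite{K} for the alternating sum of the $R^a(\Pi)$, with the degrees separated by purity and centred by hard Lefschetz; see \cite{C}. We call $\Pi$ \emph{tempered} if $s(\Pi)=1$.

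The places of $\Spl$ and their conjugates have density one. So by (i) and Chebotarev's theorem, if the Satake parameters of $\Pi$ and $\Pi'$ are congruent at almost all places of $\Spl$, the semisimplified reductions $\bar\rho_\Pi$ and $\bar\rho_{\Pi'}$ are isomorphic.

\begin{theo}\label{th-small}
Let $a\neq n$.
\begin{itemize}
\item[(i)] \textup{(DeGeorge--Wallach \cite{DW})} Let $J$ be a level and $J_N=J^lJ_{l,N}$, where the $J_{l,N}$ are decreasing open normal subgroups of $J_l$ with trivial intersection. Then $\rk H^a(X_{J_N},V)=o([J:J_N])$.
\item[(ii)] \textup{(Vogan--Zuckerman \cite{VZ})} If the highest weight of $\xi$ is regular, then $H^a(X_I,V)$ is finite.
\end{itemize}
\end{theo}

Part (i) is the limit multiplicity formula, applied above each component of $X_J(\mathbb C)$, together with the fact that discrete series have cohomology only in degree $n$.

\begin{theo}[Harris--Taylor]\label{th-HT}
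For $w\in\Spl(I)$, one has the equality of virtual $\T^w\otimes\Ql$-modules
$$d\sum_a(-1)^a\bigl[H^a_c(X_I^{=h},V)\otimes\Ql\bigr]=\sum_\Pi e(\Pi)\,c_h(\Pi_w)\,\bigl[(\Pi^{\infty,w})^{I^w}\bigr].$$
\end{theo}

This is \cite[Theorem V.5.4]{HT} for the trivial representation of the local division algebra; see also \cite{TY}. We have forgotten Frobenius and taken invariants under $I^w\times GL_{d-h}(\OC_w)$. The traces of pseudo-coefficients appearing there are our $\epsilon(\alpha)$. The sign $(-1)^{h-1}$ in $c_h$ arises because alternating sums are normalised there to be positive in the middle degree.

\section{Existence of torsion in the cohomology}\label{sec-torsion}

\subsection{A truncated Euler characteristic}

Let $W\mapsto\mathcal H^\bullet(W)$ be a direct summand of the $\delta$-functor $H^\bullet(X_I,-)$ on coefficient modules. Put $b_a(W)=\rk\mathcal H^a(W)$.

\begin{lemm}\label{lem-trunc}
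Suppose that $\mathcal H^{j+1}(V)=0$ and that $\mathcal H^{j+2}(V)$ is torsion-free. Let $J\subset I$ be open and normal of $l$-power index, with $\Spl(J)=\Spl(I)$. Then
$$\sum_{a\leq j}(-1)^ab_a(\Ind_J^IV)=[I:J]\sum_{a\leq j}(-1)^ab_a(V).$$
\end{lemm}

\begin{proof}
The hypothesis says that $\mathcal H^{j+1}(V/\lambda)=0$. Modules $W$ killed by $\lambda$ with $\mathcal H^{j+1}(W)=0$ are stable under extensions. For such an extension the long exact sequence breaks off after degree $j$, so the function
$$\chi_{\leq j}(W)=\sum_{a\leq j}(-1)^a\dim_\kappa\mathcal H^a(W)$$
is additive. Since $I/J$ is an $l$-group, $\Ind_J^I(V/\lambda)=V/\lambda\otimes\kappa[I/J]$ is a successive extension of $[I:J]$ copies of $V/\lambda$. Its $\mathcal H^{j+1}$ therefore vanishes, and its $\chi_{\leq j}$ is $[I:J]\,\chi_{\leq j}(V/\lambda)$.

Now let $W$ be $V$ or $\Ind_J^IV$, and put $t_a=\dim_\kappa\mathcal H^a(W)[\lambda]$. Then
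$$\dim_\kappa\mathcal H^a(W/\lambda)=b_a(W)+t_a+t_{a+1}.$$
Here $t_0=0$, and $t_{j+1}=0$ because $\mathcal H^{j+1}(W/\lambda)=0$. The other $t_a$ cancel in the alternating sum, so $\chi_{\leq j}(W/\lambda)=\sum_{a\leq j}(-1)^ab_a(W)$.
\end{proof}

\subsection{Torsion from a Speh component}\label{sub-A}

Keep the hypotheses of Theorem A. Let $\m\subset\T_I$ be the maximal ideal of $\Pi$, and put $j=d-s$.

Let $P_v$ be the kernel of the tame character from the inertia group at $v$ to $\Z_l(1)$. Its pro-order is prime to $l$, so its isotypic projectors act on integral cohomology. The \emph{$\varrho$-part} is the sum of the isotypic components for the irreducible constituents of $\rec(\pi_v^\vee)|_{P_v}$. When speaking of it we assume, as the integral models of \cite{HT} at $v$ do, that $I\supset\Z_p^\times$ for the prime $p$ below $v$.

\rem the $\varrho$-part of $H^a(X_I,V)$ is the group denoted $H^{a-n}(X_{I,\bar s_v},\Psi_{I,\varrho,\xi})$ in \cite{B2}. Indeed, that summand is defined by collecting the cuspidal representations of type $\varrho$. By \cite{V}, these are, up to unramified twist, the ones whose parameter has the same constituents on $P_v$ as that of $\pi_v$.

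\smallskip
Let $\mathcal H^a(W)$ denote either $H^a(X_I,W)_\m$ or its $\varrho$-part.

\begin{lemm}\label{lem-gap}
One has $b_j(V)>0$. If $\Pi'$ is $\xi$-cohomological and $\bar\rho_{\Pi'}\simeq\bar\rho_\Pi$, then $R^a(\Pi')=0$ for $a<j$ and for $a=j+1$, and $R^j(\Pi')\neq0$ only if $s(\Pi')=s$.
\end{lemm}

\begin{proof}
Since $\varrho$ is supercuspidal, $\rec(\pi_v^\vee)$ remains irreducible modulo $l$ \cite{V}. As $d-sg<g$, the representation $\bar\rho_\Pi|_{W_v}$ has exactly $s$ Jordan--H\"older factors of dimension $g$. But $\bar\rho_{\Pi'}$ is a sum of $s(\Pi')$ Tate twists of one representation. Hence $s(\Pi')$ divides $s$. As $s\geq3$, either $s(\Pi')=s$ or $s(\Pi')\leq s-2$. Theorem \ref{th-gal}(ii) now gives the assertions on $\Pi'$.

By Theorem \ref{th-gal}(i), the Langlands exponents of $\Pi_v$ take exactly $s(\Pi)$ distinct values. Those of $\Speh_s(\pi_v)\times\pi'$ take at least $s$ values. Thus $s(\Pi)=s$ and $R^j(\Pi)\neq0$. Finally, $\rho_\Pi|_{P_v}$ contains $\rec(\pi_v^\vee)|_{P_v}$ and is a multiple of $\sigma_\Pi|_{P_v}$. So $R^j(\Pi)$ has a nonzero $\varrho$-part. Since $\Pi^I\neq0$, we get $b_j(V)>0$.
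\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\mathcal H^{j+1}(V)$ and $\mathcal H^{j+2}(V)$ are torsion-free. The first has rank zero by Lemma \ref{lem-gap}, so it vanishes. For every $J$ as in Lemma \ref{lem-trunc}, the two lemmas then give
\begin{equation}\label{eq-growth}
b_j(\Ind_J^IV)=[I:J]\,b_j(V),\qquad b_j(V)>0.
\end{equation}

In case (a), let $J_l$ shrink to the identity. Since $j<n$, equation \eqref{eq-growth} contradicts Theorem \ref{th-small}(i).

In case (b), let $J$ be the kernel of a surjection $I\to\Iw_x\to\mathbb F_{q_x}^\times\to\Z/l$, where the middle map takes the first diagonal entry. Let $\Pi'$ contribute to $H^j(X_J,V)_\m\otimes\Ql$, so that $s(\Pi')=s$. Suppose that a nontrivial character of $I/J$ occurs in $(\Pi')^J$. Then the cuspidal support of $\Pi'_x$ consists of $d$ characters of which exactly one is ramified \cite{M}. This is impossible, because for $\Speh_s(\tau_x)$ the number of ramified characters is divisible by $s$. So $I/J$ acts trivially, and $b_j(\Ind_J^IV)=b_j(V)$. This again contradicts \eqref{eq-growth}.
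\end{proof}

\subsection{The condition on the level}\label{sub-level}

Take $d\geq4$, let $\xi$ and $\Pi$ be trivial, and fix any level $I$. The group $H^*(X_I(\mathbb C),\Z)$ is finitely generated. So we can choose an odd prime $l$, unramified in $F$, for which $H^*(X_I,\Z_l)$ is torsion-free. By Chebotarev's theorem, infinitely many primes $p\equiv-1\bmod l$ split completely in $F$. Choose $v\in\Spl(I)$ above one of them.

The trivial character $\varrho$ of $F_v^\times$ then has a Zelevinsky line with two elements, $\Pi_v=\Speh_d(1)$, and $\Pi^I\neq0$. Yet there is no torsion. Hence the first theorem of \cite{B2} cannot be read as applying to every level with $\Pi^I\neq0$.

\section{Congruences attached to torsion classes}

Fix $w\in\Spl(I)$ and a maximal ideal $\n$ of $\T^w$. In this section $J$ denotes a level $I^lJ_l$ with $J_l\subset I_l$ open and pro-$l$.

\subsection{Euler characteristics of the strata}

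Put
$$\chi_r(J)=\sum_a(-1)^a\dim_\kappa H^a(X_J^{\geq r},\kappa)_\n.$$
A finite-dimensional continuous representation of $J_l$ over $\kappa$ is a successive extension of trivial ones. Hence, for torsion-free $W$,
\begin{equation}\label{eq-euler}
\sum_a(-1)^a\rk H^a(X_J^{\geq r},W)_\n=\sum_a(-1)^a\dim_\kappa H^a(X_J^{\geq r},W/\lambda)_\n=\chi_r(J)\rk W.
\end{equation}
In particular $\chi_r(J')=[J:J']\chi_r(J)$ for $J'\subset J$.

\begin{defi}
The ideal $\n$ is \emph{visible on $X^{\geq r}$} if $\chi_r(J)\neq0$ for one $J$, and hence for all $J$.
\end{defi}

\begin{prop}\label{prop-lift}
Suppose that $\n$ is visible on $X^{\geq r}$, with $r\geq2$. Then there is a tempered $\xi$-cohomological $\Pi$, of level $I$ away from $w$ and $l$, whose system of $\T^w$-eigenvalues reduces to $\n$, and such that
$$\Pi_w\simeq\St_r(\chi_0)\times\chi_1\times\dots\times\chi_{d-r}$$
for unramified characters $\chi_0,\dots,\chi_{d-r}$.
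\end{prop}

\begin{proof}
Take a tower $J_N\subset J$ as in Theorem \ref{th-small}(i). Sum the identity of Theorem \ref{th-HT} over $h\geq r$ and use \eqref{eq-euler}. This gives
$$d\,[J:J_N]\,\chi_r(J)\dim\xi=\sum_\Pi e(\Pi)\,c_{\geq r}(\Pi_w)\dim(\Pi^{\infty,w})^{J_N^w},$$
where the sum is over those $\Pi$ whose eigenvalues reduce to $\n$.

If $\Pi$ is not tempered, Theorem \ref{th-gal}(ii) gives $|e(\Pi)|\leq d\sum_{a<n}\dim R^a(\Pi)$. By the first part of Lemma \ref{lem-local}, the non-tempered terms are therefore bounded in total by a constant times
$$\sum_{a<n}\rk H^a(X_{J_N^w\Iw_w},V),$$
which is $o([J:J_N])$. So for large $N$ some tempered $\Pi$ in the sum has $c_{\geq r}(\Pi_w)\neq0$. The second part of Lemma \ref{lem-local} gives the shape of $\Pi_w$.
\end{proof}

\rem if the size of the block is not wanted, the second theorem of \cite{B2} already follows by the deepest stratum argument of \cite{B1}. Suppose that $H^*(X_I,V)_\n$ has torsion. Then $H^a(X_I,V/\lambda)_\n\neq0$ for some $a\neq n$, so $H^*(X_I^{\geq2},V/\lambda)_\n\neq0$ by \eqref{eq-res} and \eqref{eq-gys}. For $J$ normal in $I$, Hochschild--Serre and d\'evissage give $H^*(X_J^{\geq2},\kappa)_\n\neq0$. Take $r\geq2$ maximal with $H^*(X_J^{\geq r},\kappa)_\n\neq0$. This cohomology equals that of the affine variety $X_J^{=r}$, both with and without supports. It is thus concentrated in degree $d-r$, and $\n$ is visible on $X^{\geq r}$.

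\subsection{The stratum detected by a torsion class}\label{sub-B}

Let $T^a$ be the torsion of $H^a(X_I,V)_\n$. It vanishes unless $1\leq a\leq2n$. Take $0\leq i\leq n-1$ and $r=i+2$. Let $Y,Z,U$ be as in \S\ref{sub-geo}, so that $k=n-1-i$. For a coefficient module $W$, consider the natural map
$$\theta_W=\partial\circ\delta\colon\ H^{k+1}(U,W)_\n\longrightarrow H^k(Z,W)_\n\longrightarrow H^{k+1}_c(U,W)_\n.$$

\begin{lemm}\label{lem-theta}
Suppose that $T^{n-i}\neq0$ and $T^{n+i+2}=0$, or that $T^{n+1+i}\neq0$ and $T^{n-1-i}=0$. Then $\theta_V\neq0$.
\end{lemm}

\begin{proof}
All groups in this proof have coefficients in $V$ and are localised at $\n$. By Lemma \ref{lem-lef}, the torsion submodules of
$$H^{k+1}(Y),\quad H^{k+1}(Z),\quad H^{k+2}(Y),\quad H^k(Z)$$
are respectively $T^{n-i}$, $T^{n+i+2}$, $T^{n+1+i}$ and $T^{n-1-i}$.

The sheaf $V\otimes K$ is pure, being cut out of the cohomology of an abelian scheme \cite[\S III.2]{HT}. The composite $H^k(Y)\to H^k(Z)\to H^{k+2}(Y)$ is cup product with the ample class $[Z]$. By hard Lefschetz \cite[5.4.10]{BBD}, it is bijective after tensoring with $K$. The sequences \eqref{eq-res} and \eqref{eq-gys} then give
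$$H^k(Z)\otimes K=\ker(\partial\otimes K)\oplus\im(\delta\otimes K).$$
Suppose that $\theta_V=0$. This decomposition shows that $\delta\otimes K=0$ and $\partial\otimes K=0$.

Since $H^{k+1}_c(U)$ is torsion-free, $\partial=0$. The sequence
$$0\to H^{k+1}_c(U)\to H^{k+1}(Y)\to H^{k+1}(Z)$$
is therefore exact, and $T^{n-i}$ embeds in $T^{n+i+2}$. This excludes the first hypothesis.

Under the second hypothesis $H^k(Z)$ is torsion-free, so $\delta=0$. As $H^{k+2}(U)=0$, the Gysin map $H^k(Z)\to H^{k+2}(Y)$ is bijective. Then $T^{n+1+i}=0$, a contradiction.
\end{proof}

Fix an $I_l$-stable lattice $V'$ in an irreducible representation of $G$ of regular highest weight. By Lemma \ref{lem-lef} and Theorem \ref{th-small}(ii), the group $H^a(X_J^{\geq r},V')$ is finite for $a\neq k$. So \eqref{eq-euler} becomes
\begin{equation}\label{eq-reg}
\rk H^k(X_J^{\geq r},V')_\n=(-1)^k\chi_r(J)\rk V'.
\end{equation}

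\begin{lemm}\label{lem-weight}
If $\theta_V\neq0$, then $\n$ is visible on $X^{\geq r}$.
\end{lemm}

\begin{proof}
The source of $\theta_W$ is right exact in $W$, and its target is left exact. Hence the property $\theta_W=0$ passes to quotients, submodules and finite direct sums.

Choose $N$ such that the image of $\theta_V$ is not contained in $\lambda^NH^{k+1}_c(U,V)_\n$. Then $\theta_{V/\lambda^N}\neq0$. Choose $J$ acting trivially on $V/\lambda^N$ and on $V'/\lambda^N$. The module $V/\lambda^N$ embeds in $\Ind_J^I(V/\lambda^N)$, which is a quotient of a sum of copies of $\Ind_J^IV'$. Therefore $\theta_{\Ind_J^IV'}\neq0$.

This last map has a torsion-free target and factors through $H^k(X_J^{\geq r},V')_\n$. That group thus has positive rank, and \eqref{eq-reg} gives $\chi_r(J)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\n=\m\cap\T^w$, and let $i_w\geq0$ be maximal with $T^{n-i_w}\oplus T^{n+1+i_w}\neq0$. By maximality, Lemma \ref{lem-theta} applies to $i_w$. Lemma \ref{lem-weight} and Proposition \ref{prop-lift} then produce $\Pi(w)$, with a block of size $i_w+2$.

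To see that $i_w=i$, it suffices to show that $\m$ is the only maximal ideal of $\T_I$ in the support of the $T^a$. Let $\m'$ be such an ideal; it agrees with $\m$ away from $w$. Apply the first paragraph to $\m$ and to $\m'$ at another place $w'$. The resulting representations $\Pi$ and $\Pi'$ are congruent on $\Spl(I)\setminus\{w,w'\}$, so $\bar\rho_\Pi\simeq\bar\rho_{\Pi'}$. Both are unramified at $w$, so they are congruent there too. Thus $\m'=\m$.
\end{proof}

\subsection{Supplement: degrees that are not extreme}\label{sub-extra}

This subsection is not used for Theorems A and B. It treats the case, discussed in the introduction, in which the torsion reaches further above the middle than below it. It needs one more published result, Scholze's vanishing theorem
\begin{equation}\label{eq-scholze}
\varinjlim_JH^a(X_J,\Z/l^N)=0\qquad\text{for }a>n
\end{equation}
(\cite[Corollary IV.2.2]{S}; see \cite{HJ} for general tame levels). The idea of carrying \eqref{eq-scholze} over to the Newton strata comes from \cite{B4}.

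\begin{prop}\label{prop-extra}
If $i\geq1$ and $T^{n-i}\oplus T^{n+1+i}\neq0$, then $\n$ is visible on $X^{\geq i+2}$.
\end{prop}

\begin{proof}
Put $r=i+2\geq3$ and $A=K/\Lambda$. For $S\in\{X,Y,Z\}$, let $S_J$ be the corresponding variety at level $J$, and put $\widetilde H^a(S)=\varinjlim_JH^a(S_J,A)_\n$. With coefficients $W\otimes A$, for a lattice $W$, the same limit is $\widetilde H^a(S)\otimes W$.

Suppose that $\n$ is not visible on $Z$. By \eqref{eq-reg}, all the groups $H^a(Z_J,V')_\n$ are then finite. For $a\geq k$, Lemma \ref{lem-lef} and Theorem \ref{th-small}(ii) give
$$H^a(Z_J,V'\otimes A)_\n\simeq H^{a+1}(Z_J,V')_\n\simeq H^{a+2r-1}(X_J,V')_\n\simeq H^{a+2r-2}(X_J,V'\otimes A)_\n,$$
because $a+2r-2>n$. By \eqref{eq-scholze}, $\widetilde H^a(Z)=0$ for $a\geq k$.

Restriction from $X$ to $Z$ induces a morphism between the Hochschild--Serre spectral sequences
$$H^b(J_l,\widetilde H^a(S)\otimes V')\Rightarrow H^{a+b}(S_J,V'\otimes A)_\n.$$
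It is bijective on the rows $a<k$, and the other rows of its target vanish. In the source, a differential from a row $a\geq k$ to a row $a<k$ is therefore zero. By induction, both properties hold on every page. So restriction is surjective on the abutments.

By Poincar\'e duality, the dual ideal $\n^\vee$ is not visible on $Z$ either. Apply the preceding surjectivity to $\n^\vee$ and the dual of $V'$, and dualise. The Gysin maps $H^a(Z_J,V')_\n\to H^{a+2r-2}(X_J,V')_\n$ are then injective in all degrees. The same holds with coefficients $V'\otimes A$, since the connecting maps for $Z_J$ are bijective. In the limit, the composite
$$\widetilde H^a(Z)\to\widetilde H^{a+2}(Y)\to\widetilde H^{a+2r-2}(X)$$
is injective for every $a$.

Suppose that $\widetilde H^a(Z)\neq0$ with $a$ maximal, so that $a\leq k-1$.
\begin{itemize}
\item If $a\leq k-2$, the middle term embeds in $\widetilde H^{a+2}(Z)=0$ by \eqref{eq-res}.
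\item If $a=k-1$, the last term has degree $n+r-2>n$ and vanishes by \eqref{eq-scholze}.
\end{itemize}
Both cases are impossible, so $\widetilde H^*(Z)=0$. Hochschild--Serre at level $I$ gives $H^*(Z,V\otimes A)_\n=0$, and hence $H^*(Z,V)_\n=0$. By \eqref{eq-res} and \eqref{eq-gys}, $H^{k+1}(Y,V)_\n$ is torsion-free and $H^{k+2}(Y,V)_\n=0$. Thus $T^{n-i}=T^{n+1+i}=0$, contrary to the hypothesis.
\end{proof}

Together with Proposition \ref{prop-lift}, this gives the conclusion of Theorem B for \emph{every} $i\geq1$ such that $H^{n-i}(X_I,V)_\m$ or $H^{n+1+i}(X_I,V)_\m$ has torsion. For $i=0$, Lemmas \ref{lem-theta} and \ref{lem-weight} give it when $H^n(X_I,V)_\m$ has torsion and $H^{n+2}(X_I,V)_\m$ has none. Only the exception named in the introduction remains.

\subsection{Combining the two theorems}

Let $\Pi$ and $I$ be as in Theorem A, and let $\m$ be the maximal ideal of $\Pi$. Then $H^*(X_I,V)_\m$ has torsion in degree $n-(s-2)$ or $n-(s-3)$, so Theorem B applies with $i\geq s-3$. The non-tempered representation $\Pi$ is therefore weakly congruent to infinitely many pairwise non-isomorphic tempered representations $\Pi(w)$, $w\in\Spl(I)$, of the same weight $\xi$. The Steinberg block of $\Pi(w)_w$ has size at least $s-1$, and this size does not depend on $w$.

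\end{document}
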